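\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Fourier series on fractals]{Convergence and divergence of Fourier series on symmetric finitely ramified fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 42C10, 35P10, 37F10}
\keywords{Laplacian, fractal, spectrum, gaps, Fourier series, Julia set}

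\begin{abstract}
On fractals with spectral gaps and suitable heat kernel estimates, partial sums of Fourier series that stop at a gap are known to converge uniformly and in $L^p$. In this paper we show that the full sequence of partial sums behaves in the opposite way. On every fully symmetric finitely ramified fractal with gaps, including the Sierpinski gasket, the $L^p$ norms of the eigenprojections grow like a power of the eigenvalue along a subsequence, for every $p\neq2$. Moreover, there is a function in all $L^p$, $p<2$, whose Fourier series diverges almost everywhere. We also prove the conjecture of Hare, Steinhurst, Teplyaev and Zhou that the convergence theorems at the gaps hold for these fractals without heat kernel estimates.
\end{abstract}
\maketitle

\section{Introduction}

The Laplacians on many self-similar fractals have gaps in their spectra, in the sense that the ratio of consecutive eigenvalues does not tend to one. The Sierpinski gasket is the basic example \cite{FS}. Hare, Steinhurst, Teplyaev and Zhou \cite{HSTZ} proved that a fully symmetric finitely ramified fractal has gaps exactly when the Julia set of its spectral decimation function $R$ is totally disconnected. Much of the interest in gaps comes from Fourier series. Following the experiments in \cite{OSS}, Strichartz \cite{St} proved that partial sums which stop at a gap converge uniformly and in $L^p$, and satisfy a Littlewood--Paley inequality. His proof uses the multiplier theorem of \cite{DOS}, and so it assumes heat kernel estimates.

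This leaves two questions. The first is whether the heat kernel estimates are needed; Conjecture~3 of \cite{HSTZ} says that they are not. The second is whether one has to stop at a gap. On the interval the full sequence of partial sums converges in $L^p$ and almost everywhere for $1<p<\infty$, by the theorems of M.~Riesz and Carleson--Hunt. As far as we know, it was not known whether these theorems hold on the Sierpinski gasket.

Throughout, $K$ is a fully symmetric finitely ramified self-similar set with a regular harmonic structure and equal weights, as in \cite{HSTZ}, and $\Delta\ge0$ is its Neumann or Dirichlet Laplacian. We write $P_\lambda$ for the orthogonal projection onto the eigenspace of $\lambda$, and $S_\Lambda=\sum_{\lambda\le\Lambda}P_\lambda$. Our first theorem proves the conjecture.

\begin{theorem}\label{thm1}
Let $\delta>0$, and let $0<\Lambda_1<\Lambda_2<\cdots$ be such that the intervals $[\Lambda_m/(1+\delta),(1+\delta)\Lambda_m]$ lie in distinct components of $\mathbb R\setminus\sigma(\Delta)$. Put $S_{\Lambda_0}=0$.
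\begin{enumerate}
\item $S_{\Lambda_m}f\to f$ in $L^p$ if $f\in L^p$, $1\le p<\infty$, and uniformly if $f$ is continuous (and vanishes on the boundary in the Dirichlet case).
\item $S_{\Lambda_m}f\to f$ almost everywhere if $f\in L^p$, $p>1$.
\item $\big\|\big(\sum_m|S_{\Lambda_m}f-S_{\Lambda_{m-1}}f|^2\big)^{1/2}\big\|_p\asymp\|f\|_p$ for $1<p<\infty$.
\end{enumerate}
\end{theorem}

The main results of the paper answer the second question. We say that $R$ is \emph{Chebyshev} if it is a polynomial whose Julia set is an interval. By \cite[Theorem~2]{HSTZ}, this is never the case when there are gaps.

\begin{theorem}\label{thm2}
Suppose that $R$ is not Chebyshev. There are eigenvalues $\lambda_n\to\infty$ with the following property. For every $p\in[1,\infty]$, $p\ne2$, there are $c,\alpha>0$ such that
$$\|P_{\lambda_n}\|_{L^p\to L^p}\ge c\lambda_n^{\alpha}\quad\text{and}\quad\|u\|_p\|u\|_{p'}\ge c\lambda_n^{\alpha}\|u\|_2^2$$
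for all $n$ and all eigenfunctions $u$ with eigenvalue $\lambda_n$.
\end{theorem}

Hence for each $p\neq2$ some function in $L^p$ has a Fourier series that diverges in $L^p$, however the eigenspaces are ordered. No orthonormal basis of eigenfunctions, in any order, is a Schauder basis of $L^p$. A small amount of smoothing does not help.

\begin{corollary}\label{cor1}
If $R$ is not Chebyshev and $p\ne2$, then the Riesz means $(1-\Delta/\Lambda)_+^{s}$ are not uniformly bounded on $L^p$ when $s>0$ is small enough.
\end{corollary}

\begin{theorem}\label{thm3}
If $R$ is not Chebyshev, there is $f\in\bigcap_{p<2}L^p$ such that
$$\limsup_{\lambda\to\infty}|P_\lambda f(x)|=\infty\quad\text{for almost every }x\in K.$$
In particular, the Fourier series of $f$ diverges almost everywhere.
\end{theorem}

When there are gaps, the partial sums of this same series converge almost everywhere at the gaps, by Theorem~\ref{thm1}. The range $p<2$ is sharp for the displayed statement, since $\sum_\lambda|P_\lambda f|^2$ is integrable when $f\in L^2$. We do not settle whether Fourier series of $L^2$ functions converge almost everywhere.

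Theorem~\ref{thm2} is an analogue of Fefferman's theorem on the ball multiplier \cite{Fe} and of its versions on manifolds \cite{KST}, but its cause is different. We find eigenvalues all of whose eigenfunctions are multifractal. They come from a periodic orbit of $R$ along which the pressure of the eigenfunction extension matrices is strictly convex. To find the orbit we use a rigidity theorem for matrix pressure \cite{FK,FLS,Mo}, which Nielsen \cite{Ni} recently applied to the $L^p$ growth of wavelet packets. On Sierpinski lattices, the $\ell^p$ spectra and the bounded eigenfunctions were determined in \cite{CHQSZ}, and this is the closest precedent for the resolvent bound behind Theorem~\ref{thm1}. Concentration of localized eigenfunctions on the gasket is studied in \cite{AT}. The randomization in the proof of Theorem~\ref{thm3} goes back to Stein \cite{St61} and Nikishin \cite{Nik}.

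\section{Preliminary background}

\subsection{Fully symmetric fractals and their Laplacians}

We use the class of fractals considered in \cite{HSTZ}.

\begin{definition}\label{def1}
Let $K$ be a compact connected metric space with more than one point, and let $\psi_1,\dots,\psi_N$ be injective contractions whose images cover $K$. Then $K$ is fully symmetric and finitely ramified, with finite boundary $V_0\subset K$, if
\begin{enumerate}
\item $\psi_i(K)\cap\psi_j(K)=\psi_i(V_0)\cap\psi_j(V_0)$ whenever $i\ne j$;
\item each point of $V_0\cap\psi_j(K)$ is fixed by $\psi_j$;
\item a group $\mathfrak G$ of isometries of $K$ acts doubly transitively on $V_0$ and permutes the maps $\psi_j$ by conjugation.
\end{enumerate}
\end{definition}

Put $k=|V_0|$ and $\kappa=k/(k-1)$. For a word $w=w_1\dots w_n$ let $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. We call $K_w=\psi_w(K)$ an $n$-cell and set $V_n=\bigcup_{|w|=n}\psi_w(V_0)$. Distinct $n$-cells meet only in $V_n$. By (2), no $1$-cell contains two points of $V_0$, and each point of $V_0$ is fixed by $\psi_w$ for some word $w$ of any given length. We call such words \emph{corner words}.

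Let $\mu$ be the self-similar probability measure with $\mu(K_w)=N^{-|w|}$. The harmonic structure has resistance weight $r<1$, and we write $\rho=1/r$ and $\tau=N\rho$. It defines a $\mathfrak G$-invariant Dirichlet form $(\cE,\cF)$ on $L^2(\mu)$ with compact resolvent and the following properties \cite{Ki,Te,HSTZ}. The space $\cF$ is dense in $C(K)$. A continuous function $u$ is in $\cF$ exactly when all $u\circ\psi_j$ are, and
\begin{equation}\label{e-form}
\cE(u)=\rho\sum_j\cE(u\circ\psi_j),\qquad(\max u-\min u)^2\le C\cE(u).
\end{equation}
The Neumann and Dirichlet Laplacians are the operators of $\cE$ on $\cF$ and on $\cF_0=\{u\in\cF:u|_{V_0}=0\}$. By the min-max principle their counting functions satisfy $\cN_{\rm N}\le\cN_{\rm D}+k$ and
\begin{equation}\label{e-brack}
N^n\cN_{\rm D}(\lambda)\le\cN_{\rm D}(\tau^n\lambda)\le\cN_{\rm N}(\tau^n\lambda)\le N^n\cN_{\rm N}(\lambda).
\end{equation}
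We denote the Dirichlet spectrum by $D$.

Let $\Delta_0v(p)=v(p)-\frac1{k-1}\sum_{q\ne p}v(q)$ on $V_0$. This operator is $0$ on constants and $\kappa$ on vectors of mean zero. If $\nu_n(x)$ is the number of $n$-cells containing $x\in V_n$, the probabilistic Laplacian on $V_n$ is
$$\Delta_nf(x)=\frac1{\nu_n(x)}\sum_{|w|=n,\ \psi_w(p)=x}\Delta_0(f\circ\psi_w)(p).$$
It satisfies $0\le\Delta_n\le\kappa$ on $\ell^2(V_n,\nu_n)$. In statements about its eigenvalues or resolvent, $\Delta_n$ has the same boundary condition as $\Delta$ unless we say otherwise. Two points of $V_n$ are neighbors if they lie in a common $n$-cell. Let $L\ge2$ be the resulting distance in $V_1$ between any two points of $V_0$. Their distance in $V_n$ is then at most $L^n$.

Functions are real valued except when the spectral parameter is complex, and $|v|$ is the Euclidean norm of $v\in\mathbb R^{V_0}$.

\subsection{Spectral decimation}

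We recall the method of \cite{FS,Sh,MT} in the form we need. For $z\notin D$ and a vector $v$ on $V_0$, let $E_zv\in\cF$ be the solution of $\Delta u=zu$ off $V_0$ with boundary values $v$. It depends holomorphically on $z$. Define the matrix $Q(z)$ by
$$\cE(E_zv,\xi)-z\int(E_zv)\xi\,d\mu=\sum_{p\in V_0}(Q(z)v)(p)\xi(p),\qquad\xi\in\cF.$$
By double transitivity, $Q(z)$ acts as a scalar $q_0(z)$ on constants and as a scalar $q_1(z)$ on vectors of mean zero. The functions $-q_0$ and $-q_1$ are meromorphic and map the upper half-plane to itself, so their zeros and poles are real and simple. Also
\begin{equation}\label{e-Qprime}
\|E_zv\|_2^2=-\langle Q'(z)v,v\rangle\qquad(z\in\mathbb R\setminus D).
\end{equation}
We write
$$Q(z)=t(z)\big(\Delta_0-F(z)\big),\qquad t=\frac{q_1-q_0}\kappa,\qquad F=\frac{\kappa q_0}{q_0-q_1}.$$
Then $t(0)>0$, $F(0)=0$ and $F'(0)>0$. We call $z$ \emph{regular} if $z\notin D$ and $t(z)\ne0$.

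For $f$ on $V_n$ define $E_{z,n}f\in\cF$ by $(E_{z,n}f)\circ\psi_w=E_z(f\circ\psi_w)$. For regular $z$ and $\xi\in\cF$, \eqref{e-form} gives
\begin{multline}\label{e-net}
\cE(E_{z,n}f,\xi)-\tau^nz\int(E_{z,n}f)\xi\,d\mu\\
=\rho^nt(z)\sum_{x\in V_n}\nu_n(x)\big((\Delta_n-F(z))f\big)(x)\,\xi(x).
\end{multline}
So for regular $z$, the number $\tau^nz$ is an eigenvalue of $\Delta$ if and only if $F(z)$ is an eigenvalue of $\Delta_n$.

Suppose that $y$ is not a Dirichlet eigenvalue of $\Delta_1$. Let $f$ solve $(\Delta_1-y)f=0$ off $V_0$ with $f|_{V_0}=v$, and put
$$A_j(y)v=f\circ\psi_j|_{V_0},\qquad M(y)v=\nu_1(\Delta_1-y)f|_{V_0}.$$
By symmetry $M(y)=\phi(y)(\Delta_0-R(y))$ with rational functions $\phi$ and $R$. This $R$ is the spectral decimation function. The exceptional set $\cX$ is the finite set formed by the Dirichlet eigenvalues of $\Delta_1$ and the zeros of $\phi$. From \eqref{e-net} with $n=1$ we get
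\begin{equation}\label{e-poinc}
F(\tau z)=R(F(z)),\qquad t(\tau z)=\rho\,t(z)\phi(F(z)).
\end{equation}
In particular $R(0)=0$, $R'(0)=\tau$ and $0\notin\cX$. Moreover, if $z$ is regular and $F(z)\notin\cX$, then $\tau z$ is regular and $(E_{\tau z}v)\circ\psi_j=E_zA_j(F(z))v$.

For $|w|=n$ put $A_w(y)=A_{w_n}(y)A_{w_{n-1}}(R(y))\cdots A_{w_1}(R^{n-1}(y))$, where powers of $R$ are iterates. If $z$ is regular and $F(z),\dots,F(\tau^{n-1}z)\notin\cX$, then $\tau^nz$ is regular and
\begin{equation}\label{e-cocycle}
(E_{\tau^nz}v)\circ\psi_w=E_z\,A_w(F(z))v.
\end{equation}
We fix $\epsilon_0>0$ so small that all $z\in(0,\epsilon_0]$ are regular, with $F'(z)>0$ and $F(z)\in(0,\kappa)\setminus\cX$.

\subsection{The Julia set and the spectrum}

Let $\cJ$ be the Julia set of $R$. The first part of the next lemma is known \cite{MT,HSTZ}. The second is related to the multiplier inequalities for polynomials with real Julia set in \cite{DGV}.

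\begin{lemma}\label{lem-julia}
We have $\cJ\subset[0,\kappa]$, and $R^n\to\infty$ locally uniformly off $\cJ$. If $R$ is not Chebyshev, then $\tau>L^2$.
\end{lemma}

\begin{proof}
Let $\Omega=\widehat{\mathbb C}\setminus[0,\kappa]$, and let $y\in\Omega$ be finite. The eigenvalues $m_0=-\phi R$ and $m_1=\phi(\kappa-R)$ of $M(y)$ are values of the quadratic form of $\Delta_1-y$. So each is a positive multiple of $x-y$ for some $x\in[0,\kappa]$. Hence $m_1/m_0\notin(-\infty,0]$, and $R(y)=\kappa/(1-m_1/m_0)\in\Omega$.

As $y\to\infty$, the diagonal entries of $M(y)$ are of order $|y|$. Expansion in powers of $1/y$ shows that the other entries are $O(|y|^{1-L})$. Thus $|R(y)|\ge c|y|^L$ near $\infty$, and $\Omega$ lies in the basin of $\infty$. So $\cJ\subset[0,\kappa]$, and the Fatou set, being connected, equals this basin.

Let $g$ be the Green function of $\Omega$ with pole at $\infty$. The function $h=g\circ R-Lg$ is superharmonic on $\Omega$ and has nonnegative lower limits at the boundary, so $h\ge0$. If $h\equiv0$, then $R$ is a polynomial that leaves $[0,\kappa]$ invariant, and so it is Chebyshev. Otherwise $h>0$, and the minimum principle gives $h\ge cg$ on $\{g<1\}$. Now let $y\uparrow0$. Since $g(y)\sim C|y|^{1/2}$ and $R(y)\sim\tau y$, we get $\sqrt\tau\ge L+c$.
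\end{proof}

Put $\Sigma=F^{-1}(\cJ)$. By \eqref{e-poinc}, $\tau\Sigma=\Sigma$.

\begin{lemma}\label{lem-count}
The function $F$ has positive zeros, and $\Sigma\subset[0,\infty)$. If an open interval $I\subset(0,\infty)$ meets $\Sigma$, then for some $c>0$ and all large $l$ the operator $\Delta$ has at least $cN^l$ eigenvalues in $\tau^lI$, counted with multiplicity.
\end{lemma}

\begin{proof}
If $F(z)=0$ and $z\notin D$, then $q_0(z)=0$ and $E_z\one$ is a Neumann eigenfunction. So each zero of $F$ is a Dirichlet or Neumann eigenvalue. The iterated preimages of $0$ are dense in the perfect set $\cJ$, and $F$ is open. Therefore each complex neighborhood of a point of $\Sigma$ contains infinitely many $z$ with $F(\tau^nz)=0$ for all large $n$. This proves the first statement.

Take $[a,b]\subset I$ such that $(a,b)$ meets $\Sigma$, and choose $n$ so that $\tau^n(a,b)$ contains more than $3k$ zeros of $F$. Since $0\le\cN_{\rm N}-\cN_{\rm D}\le k$, it follows that $\cN_{\rm D}(\tau^nb)-\cN_{\rm N}(\tau^na)\ge1$. By \eqref{e-brack}, $\cN_{\rm D}(\tau^lb)-\cN_{\rm N}(\tau^la)\ge N^{l-n}$ for $l\ge n$.
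\end{proof}

\subsection{Products of matrices}

Let $\cB$ be a finite indexed family of real $k\times k$ matrices, and let $\cB^n$ be the indexed family of products of length $n$. The family is \emph{irreducible} if its members have no common invariant subspace other than $0$ and $\mathbb R^k$. Its pressure is the convex function
$$\cP(q)=\lim_{n\to\infty}\frac1n\log\sum_{B\in\cB^n}\|B\|^q,\qquad q>0.$$

\begin{definition}
The family $\cB$ is flat if there are $C,\beta>0$ such that, for all $n$, each $B\in\cB^n$ is zero or satisfies $C^{-1}\beta^n\le\|B\|\le C\beta^n$.
\end{definition}

\begin{thm}[\cite{FK,FLS,Mo}]
Let $\cB$ be irreducible. Then $\sum_{B\in\cB^n}\|B\|^q\asymp e^{n\cP(q)}$ for each $q>0$. If $\cP$ is affine on a nondegenerate interval, then $\cB$ is flat.
\end{thm}

Both statements follow from \cite[Proposition~1.2]{FK}. There is a unique $q$-equilibrium state, and it gives the cylinder of $B\in\cB^n$ a mass comparable to $e^{-n\cP(q)}\|B\|^q$. On an interval where $\cP$ is affine, these states coincide.

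For irreducible $\cB$ we also have, uniformly in $n$ and $v$,
\begin{equation}\label{e-vec}
\sum_{B\in\cB^n}|Bv|^q\asymp e^{n\cP(q)}|v|^q.
\end{equation}
Indeed, if $v\neq0$, the vectors $B'v$ with $B'\in\cB^i$, $0\le i\le k$, span $\mathbb R^k$. By compactness, $\|B\|^q|v|^q\le C\sum_{B'}|BB'v|^q$ for all $B$ and $v$. Summing over $B\in\cB^n$ gives the lower bound, because lengthening the products by at most $k$ factors multiplies the left side of \eqref{e-vec} by at most a constant.

\section{Convergence at the gaps}

In this section we prove Theorem~\ref{thm1}. When $K$ is not post-critically finite the numbers $\nu_n(x)$ are unbounded, and the usual doubling arguments are not available. Instead we dominate the resolvent by a positive operator.

Fix $b>0$ so small that $t(-b)>0$ and $1<1-F(-b)\le3$. Let $\mathbb E_l$ be the operator of averaging over $l$-cells, and put
$$U_l=\tau^lb\,(\Delta+\tau^lb)^{-1},\qquad\mathcal A_l=\mathbb E_lU_l\mathbb E_l.$$
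The operators $\mathcal A_l$ are symmetric, preserve positivity, and are contractions on every $L^p$. By Doob's inequality and the maximal ergodic theorem \cite{St70}, the map $f\mapsto\sup_l\mathcal A_l|f|$ is bounded on $L^p$ for $p>1$.

\begin{proposition}\label{prop-dom}
For each $\delta>0$ there is a constant $C$ with the following property. If $\Lambda$ is large enough and $[\Lambda/(1+\delta),(1+\delta)\Lambda]$ contains no eigenvalue, then there are $l\ge0$ and a point $\Lambda'$ of this interval such that
$$|\zeta(\Delta-\zeta)^{-1}f|\le C\mathcal A_l|f|\qquad\text{whenever }|\zeta|=\Lambda'.$$
\end{proposition}

\begin{proof}
\emph{Step 1: the circle.} Cover $[1,\tau]$ by finitely many open intervals $I$ with $\sup I<(1+\delta)\inf I$. Choose $n$ and one of these intervals with $\Lambda\in\tau^nI$. Then $\tau^nI$ contains no eigenvalue. By Lemma~\ref{lem-count}, $I$ misses $\Sigma$ if $\Lambda$ is large.

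For each such $I$, fix $s\in I$ so that all circles $|z|=\tau^js$, $j\ge0$, consist of regular points. This excludes only countably many $s$. The function $F$ maps the circle $|z|=s$ onto a compact subset of $\widehat{\mathbb C}\setminus\cJ$. By \eqref{e-poinc} and Lemma~\ref{lem-julia}, there is $j=j(I)$ such that $|1-F|\ge3$ on $\Gamma=\{|z|=\tau^js\}$. We take $l=n-j$ and $\Lambda'=\tau^ns$.

\emph{Step 2: the resolvent.} The Dirichlet resolvent $G_z$ maps $L^1$ to $L^\infty$, locally uniformly off $D$, by \eqref{e-form}. Define $(G_{z,l}f)\circ\psi_w=G_z(f\circ\psi_w)$ for $|w|=l$, and
$$E^*_{z,l}f(x)=\frac1{\nu_l(x)}\sum_{\psi_w(p)=x}\int(E_z\delta_p)(f\circ\psi_w)\,d\mu,\qquad x\in V_l.$$
If $z$ is regular and $F(z)\notin\sigma(\Delta_l)$, then
\begin{equation}\label{e-res}
\tau^l(\Delta-\tau^lz)^{-1}=G_{z,l}+t(z)^{-1}E_{z,l}\big(\Delta_l-F(z)\big)^{-1}E^*_{z,l}.
\end{equation}
To check this, use \eqref{e-net} and test against functions vanishing on $V_l$ and against the functions $E_{z,l}\delta_x$. In the Dirichlet case all functions on $V_l$ are set to zero on $V_0$.

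\emph{Step 3: comparison.} For $h\ge0$ let $\bar h(x)$ be the mean of $h$ over the union of the $l$-cells containing $x\in V_l$. Let $\mathcal Hh$ be the function whose value on $K_w$ is
$$\int h\circ\psi_w\,d\mu+\sum_{p\in V_0}\sum_{i\ge0}3^{-i}\big((I-\Delta_l)^i\,\bar h\big)(\psi_w(p)).$$
The matrix $I-\Delta_l$ has nonnegative entries and row sums at most one. For $|1-F|>1$ we have $(\Delta_l-F)^{-1}=\sum_i(1-F)^{-i-1}(I-\Delta_l)^i$. So \eqref{e-res} gives
$$|\tau^l(\Delta-\tau^lz)^{-1}f|\le C\mathcal H|f|,\qquad z\in\Gamma.$$
At $z=-b$, the numbers $\int G_z1\,d\mu$ and $\int E_z\delta_p\,d\mu$ are positive, and the second does not depend on $p$. Since $1<1-F(-b)\le3$, the same formula gives $\mathcal A_lh\ge c\mathcal Hh$. The constants do not depend on $l$, and only finitely many circles $\Gamma$ occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Each $S_\Lambda$ has a bounded kernel, so we may discard finitely many $\Lambda_m$. Integrating the resolvent over the circle in Proposition~\ref{prop-dom}, we get $|S_{\Lambda_m}f|\le C\mathcal A_{l(m)}|f|$. Finite sums of eigenfunctions are dense in the form domain, hence in the spaces in (1). This proves (1) and (2).

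For (3), by Khinchine's inequality and duality it is enough to bound the finite sums $\sum_m\pm(S_{\Lambda_m}-S_{\Lambda_{m-1}})$ uniformly on $L^p$. We use the fact that a bounded holomorphic function on the sector $|\arg\zeta|<3\pi/4$ is an $L^p$ multiplier of $\Delta$, with norm controlled by its supremum \cite{St70,Co}. For $x\ge0$, $x\ne1$, write
\begin{gather*}
1_{x<1}=\frac1{1+x}+\theta(x)^2\omega(x),\\
\theta(x)=\frac{\sqrt x}{1+x},\qquad\omega(x)=(1+x)1_{x<1}-\Big(1+\frac1x\Big)1_{x>1}.
\end{gather*}
Substitute $x=\Delta/\Lambda_m$, and call the resulting operators $\theta_m$ and $\omega_m$. The terms $(1+x)^{-1}$ contribute a multiplier bounded on the sector by $\sup_\zeta\int_0^\infty|\zeta||\zeta+s|^{-2}ds<\infty$. After summation by parts, the rest has the form $\sum_mc_m\theta_m\omega_m\theta_m$ with $|c_m|\le2$.

Since $\Lambda_{m+1}\ge(1+\delta)\Lambda_m$, the sums $\sum_m\pm\theta(\zeta/\Lambda_m)$ are bounded on the sector. So $f\mapsto(\theta_mf)_m$ is bounded from $L^p$ to $L^p(\ell^2)$ for $1<p<\infty$. The operators $S_{\Lambda_m}$, $\Delta S_{\Lambda_m}$ and $\Delta^{-1}(I-S_{\Lambda_m})$ are integrals of the resolvent over our circle against multiples of $1$, $\zeta$ and $\zeta^{-1}$. Hence $|\omega_mh|\le|h|+C\mathcal A_{l(m)}|h|$. The map $(h_m)\mapsto(\mathcal A_{l(m)}h_m)$ is bounded on $L^p(\ell^\infty)$ by the maximal inequality, on $L^p(\ell^1)$ by duality, and on $L^p(\ell^2)$ by interpolation. Therefore
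$$\sum_m|\langle\omega_m\theta_mf,\theta_mh\rangle|\le C\|f\|_p\|h\|_{p'},$$
which is the required bound.
\end{proof}

\section{Divergence in $L^p$}

In this section we prove Theorem~\ref{thm2}. For $z\in(0,\infty)\setminus D$ and $1\le q<\infty$ put
$$a_q(z)=\min_{v\ne0}\frac{\|E_zv\|_q}{\|E_zv\|_2}.$$
This is a continuous function of $z$. The next lemma reduces the problem to these quantities, whatever the multiplicity of the eigenvalue. For a given level $l$ we use the mixed norms
$$\|h\|_{(q)}=\Big(N^{-l}\sum_{|w|=l}\|h\circ\psi_w\|_2^q\Big)^{1/q}.$$

\begin{lemma}\label{lem-local}
Let $1<p<\infty$ and $z\in(0,\infty)\setminus D$, and suppose that $\lambda=\tau^lz$ is an eigenvalue. For each $h\in L^2$ there is $f\in L^p$ with
$$P_\lambda f=P_\lambda h,\qquad a_{p'}(z)\|f\|_p\le\|h\|_{(p)}.$$
Moreover, $\|P_\lambda\|_{L^p\to L^p}$ and $\|u\|_p\|u\|_{p'}/\|u\|_2^2$, for any eigenfunction $u$ with eigenvalue $\lambda$, are at least $a_p(z)a_{p'}(z)$.
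\end{lemma}

\begin{proof}
If $u$ is in the eigenspace, then $u\circ\psi_w$ is in the range of $E_z$ for $|w|=l$. Hence $\|u\|_q\ge a_q\|u\|_{(q)}$ for all $q$. By H\"older's inequality,
$$|\langle h,u\rangle|\le\|h\|_{(p)}\|u\|_{(p')}\le a_{p'}^{-1}\|h\|_{(p)}\|u\|_{p'}.$$
Extend the functional $u\mapsto\langle h,u\rangle$ from the eigenspace to $L^{p'}$ by the Hahn--Banach theorem. The extension is represented by the required $f$. For the last statement take $h=u$ and use $a_p\|u\|_{(p)}\le\|u\|_p$.
\end{proof}

We now construct a periodic orbit whose extension matrices are not flat. It spends a long time near the fixed point $0$ and then makes one short excursion.

\begin{proposition}\label{prop-per}
If $R$ is not Chebyshev, there are $\hat z\in(0,\epsilon_0)$ and $\ell\ge1$ such that $\hat y=F(\hat z)$ is fixed by $R^\ell$, the orbit of $\hat y$ avoids $\cX$, and the family $(A_w(\hat y))_{|w|=\ell}$ is not flat.
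\end{proposition}

\begin{proof}
\emph{Step 1: the orbits.} Fix a positive zero $\zeta_*$ of $F$, and fix $j$ with $z_*=\tau^{-j}\zeta_*<\epsilon_0$. By Rouch\'e's theorem, for large $m$ the equation
$$F(\tau^jz)=F(\tau^{-m}z)$$
has solutions $z_m\to z_*$. Put $y_m=F(z_m)$ and $\zeta_m=\tau^jz_m$. By \eqref{e-poinc}, $R^{j+m}(y_m)=y_m$. A finite periodic point lies in $\cJ$ by Lemma~\ref{lem-julia}, so $z_m$ is real by Lemma~\ref{lem-count}.

Since $F(\tau^{-m}z_*)\ne0$, we have $z_m\ne z_*$. So for large $m$ none of the points $F(\tau^iz_m)$, $0\le i<j$, is in $\cX$. The other points of the cycle are $F(\tau^{-i}z_m)$, $1\le i\le m$, and they avoid $\cX$ by the choice of $\epsilon_0$.

Write a word of length $m+j$ as $uw$ with $|u|=m$ and $|w|=j$. By \eqref{e-cocycle}, $A_{uw}(y_m)=C_wH_u$, where
$$H_uv=(E_{z_m}v)\circ\psi_u|_{V_0},\qquad C_wv=(E_{\zeta_m}v)\circ\psi_w|_{V_0}.$$
Let $v=\bar v+v^\circ$ be the decomposition into a constant and a vector of mean zero. By \eqref{e-cocycle} and \eqref{e-Qprime},
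\begin{equation}\label{e-exit}
\sum_w|C_wv|^2\asymp\|E_{\zeta_m}v\|_2^2=|q_0'(\zeta_m)||\bar v|^2+|q_1'(\zeta_m)||v^\circ|^2.
\end{equation}
Here and below, $c$, $C$ and the implied constants do not depend on $m$. Since $F(\zeta_*)=0$ and all poles are simple, $q_0$ has no pole at $\zeta_*$. Thus $q_0'(\zeta_m)$ is bounded.

Suppose, for a contradiction, that for all large $m$ the family $(C_wH_u)$ is flat, with rate $\beta_m$.

\emph{Step 2: the case where $q_1$ has no pole at $\zeta_*$.} By \eqref{e-exit} the matrices $C_w$ are bounded. Fix a corner word $w$ and pass to a subsequence along which $C_w\one\to e$. Then $e\ne0$, because $C_w$ preserves the value at one point of $V_0$.

Given $x\in K$, choose $u=u(m)$ with $x\in K_u$. Then $H_uv\to(E_{z_*}v)(x)\one$. So $C_wH_u$ tends to the map $v\mapsto(E_{z_*}v)(x)\,e$, whose spectral radius is $|(E_{z_*}e)(x)|$. By flatness, the spectral radius of each $C_wH_u$ is $0$ or $\beta_m$. Hence $|E_{z_*}e|$ takes at most one nonzero value. As $K$ is connected, $E_{z_*}e$ is a nonzero constant. This is impossible because $z_*\ne0$.

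\emph{Step 3: the case where $q_1$ has a pole at $\zeta_*$.} Now $F$ vanishes to order at most two at $\zeta_*$, and $F(\zeta_m)=F(\tau^{-m}z_m)\asymp\tau^{-m}$. So
$$b_m:=|q_1'(\zeta_m)|\asymp|\zeta_m-\zeta_*|^{-2}\ge c\tau^m.$$
We need three estimates.

First, \eqref{e-form} gives $\sum_u|(H_uv)^\circ|^2\le C\rho^{-m}|v|^2$. Together with \eqref{e-exit}, this yields
\begin{equation}\label{e-upper}
\sum_{u,w}\|C_wH_u\|^2\le C(N^m+b_m\rho^{-m})\le CN^mb_m\tau^{-m}.
\end{equation}

Second, if $v\ne0$, then $E_{z_*}v$ is not constant on $V_1$, because off $V_0$ its restriction solves $\Delta_1f=F(z_*/\tau)f$ and $F(z_*/\tau)\ne0$. By compactness, the oscillation of $E_{z_m}v$ on $V_1$ is at least $c|v|$. Any two points of $V_1$ are joined by a chain of at most $NL^{m-1}$ cells of level $m$. So $|(H_uv)^\circ|\ge cL^{-m}|v|$ for some $u$, and then $|C_wH_uv|\ge c\,b_m^{1/2}L^{-m}|v|$ for some $w$ by \eqref{e-exit}. This holds for every $v$, so it can be iterated, and we get
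\begin{equation}\label{e-rate}
\beta_m^2\ge c\,b_mL^{-2m}.
\end{equation}

Third, the functions $E_{z_m}v$ with $|v|=1$ are equicontinuous. So each of them has no zero on some cell of a fixed level. Thus, for every $v\ne0$, there are at least $cN^m$ words $u$ with $H_uv\ne0$. For each of these, $C_wH_uv\ne0$ for some corner word $w$. Therefore at least $(cN^m)^n$ products of length $n$ are nonzero.

By flatness, each nonzero product has norm at least $\beta_m^n$ times a positive factor that does not depend on $n$. The sum of the squared norms of all products of length $n$ is at most the $n$-th power of the left side of \eqref{e-upper}. Letting $n\to\infty$ gives
$$cN^m\beta_m^2\le CN^mb_m\tau^{-m}.$$
With \eqref{e-rate} this means $\tau^m\le CL^{2m}$ for all large $m$, contrary to Lemma~\ref{lem-julia}.

So the family is not flat for some large $m$, and we take $\hat z=z_m$ and $\ell=m+j$.
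\end{proof}

From now on $R$ is not Chebyshev, and $\hat z$, $\hat y$ and $\ell$ are fixed as in Proposition~\ref{prop-per}. The points $\hat z_n=\tau^{n\ell}\hat z$ are regular and lie in $\Sigma$.

\begin{proposition}\label{prop-growth}
For $1<p<\infty$, $p\ne2$, there are $c,\gamma>0$ such that $a_p(\hat z_n)a_{p'}(\hat z_n)\ge ce^{\gamma n}$ for all $n$. Also $\|E_{\hat z_n}v\|_1\ge C^{-n}|v|$ for $n\ge1$.
\end{proposition}

\begin{proof}
Let $B_w=A_w(\hat y)$ for $|w|=\ell$. Let $\mathfrak G_0$ be the group of permutation matrices that $\mathfrak G$ induces on $V_0$, and let $\cB$ be the family of all $gB_wh$ with $g,h\in\mathfrak G_0$. It is not flat, since it contains the matrices $B_w$.

We claim that $\cB$ is irreducible. Let $W\ne0$ be invariant, and let $W'\subset W$ be the span of the images of $W$ under $\cB$. The corner words show that $W'\ne0$. Also $W'$ is invariant under $\mathfrak G_0$ and under all $B_w$. By double transitivity, $W'$ is the whole space, the constants, or the vectors of mean zero. Take $0\ne v\in W'$, and let $f$ be the restriction of $E_{\hat z_1}v$ to $V_\ell$. Then $f\circ\psi_w=B_wv\in W'$, and $\Delta_\ell f=\hat yf$ off $V_0$. If $W'$ is the constants, then $f$ is constant and $\hat y=0$, which is false. If $W'$ is the vectors of mean zero, then $\Delta_\ell f=\kappa f$, so $f=0$ off $V_0$ because $\hat y\ne\kappa$. But a cell containing a point of $V_0$ contains no other, and $f$ has mean zero on its vertices. So $v=0$, a contradiction. This proves the claim.

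Let $Z_n(v)=\sum_{|w|=n\ell}|A_w(\hat y)v|^q$. By \eqref{e-cocycle} and the symmetry of $K$, the function $Z_n$ is $\mathfrak G_0$-invariant. It follows by induction that $\sum_{B\in\cB^n}|Bv|^q=|\mathfrak G_0|^{2n}Z_n(v)$. So \eqref{e-cocycle} and \eqref{e-vec} give
$$\|E_{\hat z_n}v\|_q^q\asymp N^{-n\ell}Z_n(v)\asymp\big(N^\ell|\mathfrak G_0|^2\big)^{-n}e^{n\cP(q)}|v|^q,$$
where $\cP$ is the pressure of $\cB$. The case $q=1$ is the last statement of the proposition. The cases $q=2,p,p'$ give
$$a_p(\hat z_n)a_{p'}(\hat z_n)\asymp e^{\gamma n},\qquad\gamma=\tfrac1p\cP(p)+\tfrac1{p'}\cP(p')-\cP(2).$$
Since $2=\frac1p\,p+\frac1{p'}\,p'$ and $\cP$ is convex, $\gamma\ge0$. Equality would make $\cP$ affine between $p$ and $p'$, and then $\cB$ would be flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The multiplier of the cycle of $\hat y$ is real. By Lemma~\ref{lem-julia} the cycle is neither attracting nor parabolic, so it is repelling. Let $\Phi$ be the inverse branch of $R^\ell$ that fixes $\hat y$. Choose a small open interval $U\subset F((0,\epsilon_0))$ centered at $\hat y$ such that $c\le|\Phi'|\le\vartheta<1$ on $U$, and such that $U,R(U),\dots,R^{\ell-1}(U)$ stay away from $\cX$.

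By Lemma~\ref{lem-count} there are $l$ and $x_0\in(0,\epsilon_0)$ such that $F(x_0)\in U$ and $\tau^lx_0$ is an eigenvalue of $\Delta$. Then $F(x_0)\in\sigma(\Delta_l)$. Define $x_n\in(0,\epsilon_0)$ by $F(x_n)=\Phi^n(F(x_0))$, so that $|x_n-\hat z|\le C\vartheta^n$. The points $\tau^ix_n$, $0\le i\le n\ell$, are regular, and $F(\tau^{n\ell}x_n)=F(x_0)$. Hence
$$\lambda_n=\tau^{l+n\ell}x_n\asymp\tau^{n\ell}$$
is an eigenvalue of $\Delta$.

Let $i=\lfloor\varepsilon n\rfloor$ with $\varepsilon>0$ small. For $|w|=i\ell$, the matrix $A_w(F(x_n))$ is a product of $i$ factors. Each differs by $O(\vartheta^{n-i})$ from the corresponding factor of $A_w(\hat y)$. By \eqref{e-cocycle},
$$\|E_{\tau^{i\ell}x_n}v-E_{\hat z_i}v\|_\infty\le C^i\vartheta^{n-i}|v|.$$
If $\varepsilon$ is small, the right side is $o(\|E_{\hat z_i}v\|_1)$ by Proposition~\ref{prop-growth}. So $a_q(\tau^{i\ell}x_n)\ge\frac12a_q(\hat z_i)$ for all $q$ and all large $n$.

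Now apply Lemma~\ref{lem-local} with $z=\tau^{i\ell}x_n$. For $1<p<\infty$, $p\ne2$, both quantities in the theorem are at least $ce^{\gamma\varepsilon n}$, which is comparable to a positive power of $\lambda_n$. The cases $p=1,\infty$ follow by interpolation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $U'\subset U$ be an open interval containing $F(x_0)$ and no other eigenvalue of $\Delta_l$. Then $\Phi^n(U')$ contains an interval of radius $c^n$ about $F(x_n)$. For $x\in(0,\epsilon_0)$ with $F(x)\in\Phi^n(U')$, the number $\tau^{l+n\ell}x$ is an eigenvalue only if $x=x_n$. So the distance $d_n$ from $\lambda_n$ to the rest of the spectrum is at least $\lambda_n^{-C}$ for large $n$.

Fix a smooth function $\chi$ supported in $(-1,1)$ with $\chi(0)=1$, and put $\chi_n(x)=\chi(\lambda_n^{C}(x-\lambda_n))$. Then $P_{\lambda_n}=\chi_n(\Delta)$. In terms of the Weyl fractional derivative,
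$$\chi_n(\Delta)=\frac1{\Gamma(s+1)}\int_0^\infty\chi_n^{(s+1)}(\Lambda)\,\Lambda^s\,(1-\Delta/\Lambda)_+^s\,d\Lambda.$$
By scaling, $\int_0^\infty|\chi_n^{(s+1)}(\Lambda)|\Lambda^sd\Lambda=O(\lambda_n^{(C+1)s})$. If the Riesz means are uniformly bounded, Theorem~\ref{thm2} therefore forces $(C+1)s\ge\alpha$.
\end{proof}

\section{Divergence almost everywhere}

We conclude with the proof of Theorem~\ref{thm3}. The eigenfunctions found above live on very small sets, so we first show that no set of positive measure can avoid all of them.

\begin{lemma}\label{lem-Y}
If $\mu(Y)>0$, $1<p<\infty$ and $p\ne2$, then $\sup_\lambda\|1_YP_\lambda\|_{L^p\to L^p}=\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $a>0$. By Proposition~\ref{prop-growth} there is an open interval $I$ that meets $\Sigma$, has compact closure in $(0,\infty)\setminus D$, and satisfies $a_pa_{p'}\ge a$ on $I$. Choose $\eta>0$ so that $\|1_ZE_zv\|_p\le\frac12\|E_zv\|_p$ whenever $z\in I$ and $\mu(Z)\le\eta$. Let $Y_l$ be the union of the $l$-cells $K_w$ with $\mu(K_w\setminus Y)\le\eta N^{-l}$. By martingale convergence, $\mu(Y\setminus Y_l)\to0$.

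\emph{Step 2.} We show that for large $l$ there is a normalized eigenfunction $u$ with eigenvalue in $\tau^lI$ and $\int_{Y_l}u^2d\mu\ge\mu(Y)/2$.

Let $T_l=(1+\tau^{-l}\Delta)^{-1}$. Applying \eqref{e-form} on $l$-cells gives
$$u(x)^2\le CN^l\big(\tau^{-l}\cE(u)+\|u\|_2^2\big),$$
so the kernel of $T_l$ is at most $CN^l$ on the diagonal. Let $\chi\ge0$ be continuous, compactly supported in $I$, and positive at a point of $\Sigma$. By Lemma~\ref{lem-count}, $\operatorname{tr}\chi(\tau^{-l}\Delta)\ge cN^l$ for large $l$. Thus the probability measures
$$m_l(Z)=\frac{\operatorname{tr}\big(1_Z\,\chi(\tau^{-l}\Delta)\big)}{\operatorname{tr}\chi(\tau^{-l}\Delta)}$$
have uniformly bounded densities.

Fix $j$, and define $T_l'$ like $T_l$, using the direct sum of the Neumann Laplacians of the $j$-cells. Then $\operatorname{tr}T_l'\le CN^l$, and $T_l-T_l'$ has rank at most $kN^j$. Write $\chi(\tau^{-l}\Delta)=T_l\,\varphi(T_l)$ with $\varphi$ continuous on $[0,1]$. Approximating $\varphi$ uniformly by polynomials, we see that $T_l\varphi(T_l)-T_l'\varphi(T_l')$ has trace norm $o(N^l)$. The second operator has the same trace on every $j$-cell. So $m_l(K_w)\to\mu(K_w)$ for every word $w$.

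Since the densities are bounded, $m_l(Y)\to\mu(Y)$ and $\liminf m_l(Y_l)\ge\mu(Y)$. Finally, $m_l$ is a convex combination of the measures $u^2d\mu$, where $u$ runs over normalized eigenfunctions with eigenvalues in $\tau^lI$. The claim follows.

\emph{Step 3.} Let $\lambda=\tau^lz$, $z\in I$, be the eigenvalue from Step~2. The operator $1_{Y_l}P_\lambda1_{Y_l}$ has an eigenvector $h$ with eigenvalue $\beta\ge\mu(Y)/2$. Put $u=P_\lambda h$, so that $1_{Y_l}u=\beta h$. By Lemma~\ref{lem-local} there is $f$ with $P_\lambda f=u$ and $a_{p'}(z)\|f\|_p\le\|h\|_{(p)}$. By the choice of $\eta$,
$$\|1_YP_\lambda f\|_p\ge\tfrac12a_p(z)\|1_{Y_l}u\|_{(p)}=\tfrac12\beta\,a_p(z)\|h\|_{(p)}\ge\tfrac14\mu(Y)\,a\,\|f\|_p.$$
As $a$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $p_j\in(1,2)$ increasing to $2$. Let $\mu(Y)>0$. The operators $1_YP_\lambda$ are contractions on $L^2$. By Lemma~\ref{lem-Y} and the Marcinkiewicz theorem, they are not uniformly of weak type $(p_j,p_j)$. Hence there are an eigenvalue $\lambda$, a finite sum of eigenfunctions $f$, and a set $Z\subset Y$ of positive measure such that
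$$|P_\lambda f|>j\ \text{ on }Z,\qquad\|f\|_{p_j}^{p_j}\le4^{-j}\mu(Z).$$
For each $j$, take a maximal disjoint family of such sets $Z_{j,i}$, with corresponding $\lambda_{j,i}$ and $f_{j,i}$. It is countable, it covers $K$ up to a null set, and $\sum_i\|f_{j,i}\|_{p_j}^{p_j}\le4^{-j}$.

Let $\varepsilon_{j,i}$ be independent random signs, and put $f_j=\sum_i\varepsilon_{j,i}f_{j,i}$. Since $p_j\le2$, this series converges almost surely in $L^{p_j}$, and the expectation of $\|f_j\|_{p_j}^{p_j}$ is at most $4^{-j}$. So $f=\sum_jf_j$ converges almost surely in every $L^p$ with $p<2$.

Let $x$ be a point that is covered for every $j$. If $x\in Z_{j,i}$, then changing the sign $\varepsilon_{j,i}$ changes $P_{\lambda_{j,i}}f(x)$ by more than $2j$. Thus $\sup_\lambda|P_\lambda f(x)|>j$ with probability at least $\frac12$. This holds for all $j$, so the supremum is infinite with probability at least $\frac12$. Changing finitely many signs affects $P_\lambda f$ for only finitely many $\lambda$. By Kolmogorov's zero-one law, the probability is therefore one. By Fubini's theorem, almost every choice of signs gives the required function.
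\end{proof}

Two natural questions are left open.

\begin{conjecture}
For the fractals considered here, $S_\Lambda f\to f$ almost everywhere for every $f\in L^2$. We do not know this even for the Sierpinski gasket.
\end{conjecture}

\begin{conjecture}
If $R$ is Chebyshev, then the operators $S_\Lambda$ are uniformly bounded on $L^p$ for $1<p<\infty$. Together with Theorem~\ref{thm2}, this would characterize the Chebyshev case by the validity of the theorem of M.~Riesz.
\end{conjecture}

\begin{remark}
Lemma~\ref{lem-local} does not use symmetry. Full symmetry enters the proof of Theorem~\ref{thm2} through the one-dimensional map $R$, which supplies the periodic orbit, and through the irreducibility in Proposition~\ref{prop-growth}. Our results do not cover fractals without spectral decimation, such as the pentagasket.
\end{remark}

\end{document}
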